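\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\title{Non-Hermitean Wishart random matrices:\\ an elementary route to the complex Mar\v{c}enko--Pastur law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary derivation is given of the spectral theory of complex non-Hermitean Wishart matrices due to Kanzieper and Singh (2010). The joint density of eigenvalues is obtained from Schur's formula by orthogonalising the rows of one factor and performing a Gaussian integral. The finite-size cutoff of the mean density is then confined, for all matrix sizes, between two tail probabilities for a product of two gamma variables. The complex-plane Mar\v{c}enko--Pastur law with its error function edge, and the two other limiting laws, follow from the law of large numbers and the central limit theorem. No differential equations, saddle points or large-order expansions of Bessel functions are needed.
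\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-Hermitean Wishart random matrices: A brief overview}

Cross-correlations between two systems, each described by $n$ time series of length $m$, are recorded in a matrix $XY^\dagger$ that has no Hermitean symmetry. To recognise noise in such data, one needs the spectrum of $XY^\dagger$ for independent Gaussian factors. Kanzieper and Singh (2010), cited below as KS, studied this model for complex entries. They found the law of the matrix, the joint density and correlation functions of its eigenvalues, and three limiting laws for the mean density. The last of these is a complex-plane analogue of the Mar\v{c}enko--Pastur law.

The joint density had appeared earlier in the work of Osborn (2004) on quantum chromodynamics. His method, extended to longer products by Akemann and Burda (2012), Ipsen and Kieburg (2014) and Adhikari, Reddy, Reddy and Saha (2016), triangularises all factors at once. It requires the Jacobian of a generalised Schur decomposition and, for rectangular factors, a further reduction. KS use the ordinary Schur decomposition, followed by a recursive evaluation of a Fourier integral over triangular matrices. Kieburg and K\"osters (2016) pass from singular values to eigenvalues by harmonic analysis on the general linear group.

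The limiting laws are the longer part of the theory. KS obtain the edge profile by taking limits in a second-order differential equation, using uniform expansions of Bessel functions. Liu and Wang (2016) prove bulk and edge limits by a saddle point method for multidimensional principal value integrals. Byun and Noda (2024) analyse a differential equation for the kernel. The global density is also accessible through potential theory (Akemann, Byun and Kang 2021). These later works cover more general models or statistics, which are not considered here.

\subsection{An elementary approach}

\subsubsection{Motivation and definitions}

For a single complex Ginibre matrix, the mean density is $\pi^{-1}$ times the probability that a gamma variable exceeds $|w|^2$. It is well known that the circular law and its edge profile can then be read off from the central limit theorem. We show that for $XY^\dagger$ this identity has a substitute, a pair of inequalities, which serves equally well.

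Let $m\ge n\ge1$ and $\nu=m-n$. Let $X$ and $Y$ be independent complex $n\times m$ matrices with densities proportional to $\exp(-a\tr XX^\dagger)$ and $\exp(-a'\tr YY^\dagger)$, where $a,a'>0$. Put
\begin{equation}
W=XY^\dagger,\qquad \kappa=\sqrt{aa'} .
\end{equation}
The symbol $D$ denotes Lebesgue measure on the independent real components of a matrix, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $\Delta_n(w)=\prod_{j<k}(w_k-w_j)$. By $\gamma_j$ and $\gamma'_j$ we denote independent gamma variables with density $t^{j-1}e^{-t}/(j-1)!$ on $t>0$, and we set $\gamma_0=\gamma'_0=0$. The modified Bessel functions enter through
\begin{equation}\label{omega}
\omega_b(s):=\int_0^\infty t^{b-1}e^{-t-s/t}\,dt=2s^{b/2}K_b(2\sqrt s),\qquad
I_\nu(2\sqrt s)=\sum_{k\ge0}\frac{s^{k+\nu/2}}{k!\,(k+\nu)!},
\end{equation}
where $s>0$; see Eqs.~(10.32.10) and (10.25.2) of Olver, Lozier, Boisvert and Clark (2010).

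\subsubsection{Main results and discussion}\label{sec-results}

The theorem to be proved consists of items (i)--(iv) below. It contains all the main results of KS. The additions are the inequalities (\ref{sandwich}) and (\ref{product}) and the explicit ranges of uniformity.

\medskip\noindent
{\it (i) The law of the matrix.}---The density of $W$ has the two representations
\begin{align}
f(W)&=\frac1{(2\pi)^{2n^2}}\int_{\mathbb C^{n\times n}}DA\;e^{i\re\tr A^\dagger W}\,
{\det}^{-m}\Big(\one_n+\frac{AA^\dagger}{4\kappa^2}\Big)\label{typeI}\\
&=\frac{\kappa^{n(n+m)}}{\pi^{n(3n-1)/2}\prod_{j=1}^n\Gamma(j+\nu)}
\int_{S=S^\dagger>0}DS\;{\det}^{m-2n}S\;e^{-\kappa\tr(S+W^\dagger S^{-1}W)}.\label{typeII}
\end{align}
The first integral need not converge absolutely, and is understood as the Fourier transform of a tempered distribution. Both formulae are derived in Section~\ref{sec-matrix}.

\medskip\noindent
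{\it (ii) The joint density of eigenvalues.}---The eigenvalues of $W$, listed in random order, have the density
\begin{equation}\label{jpdf}
\rho_{n,m}(w_1,\dots,w_n)=\frac{2^n\kappa^{n(m+1)}}{\pi^n\,n!\prod_{j=1}^n\Gamma(j)\Gamma(j+\nu)}\,
|\Delta_n(w)|^2\prod_{j=1}^n|w_j|^\nu K_\nu(2\kappa|w_j|).
\end{equation}
The proof is in Section~\ref{sec-jpdf}. Its closest antecedent is the interplay of the Schur and Cholesky decompositions in Kieburg and K\"osters (2016). In the present model the Cholesky factor has independent entries, so that singular values and integral transforms can be dispensed with.

\medskip\noindent
{\it (iii) Correlation functions.}---In (iii) and (iv) we take $\kappa=1/2$, as in KS. The $p$-point correlation function is $R^{(p)}_{n,m}=\det[\mathbb K_{n,m}(w_j,\bar w_k)]_{j,k=1}^p$, with
\begin{equation}\label{kernel}
\mathbb K_{n,m}(w,w')=\frac{|ww'|^{\nu/2}\sqrt{K_\nu(|w|)K_\nu(|w'|)}}{2^{\nu+1}\pi}
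\sum_{k=0}^{n-1}\frac{(ww'/4)^k}{k!\,(k+\nu)!}.
\end{equation}
This is the standard consequence of (ii); see Section~\ref{sec-corr}.

\medskip\noindent
{\it (iv) The mean density.}---Let $r=|w|>0$. Following KS, define a cutoff $\Theta_{n,m}$ by
\begin{equation}\label{cutoff}
R^{(1)}_{n,m}(w)=\frac1{2\pi}I_\nu(r)K_\nu(r)\,\Theta_{n,m}(r).
\end{equation}
Then, for all $m\ge n\ge1$ and all $r>0$,
\begin{gather}
\Prob\Big(2\sqrt{\gamma_n\gamma'_m}>r\Big)\;\le\;\Theta_{n,m}(r)\;\le\;\Prob\Big(2\sqrt{\gamma_n\gamma'_{m+1}}>r\Big),\label{sandwich}\\
\Big|\frac1{2I_\nu(r)K_\nu(r)}-\sqrt{r^2+\nu^2}\Big|\le1 .\label{product}
\end{gather}
Three limiting laws result. In them, $C>0$ is an arbitrary constant, and $\simeq$ means that the ratio of the two sides tends to $1$ uniformly in the stated range.
\begin{itemize}
\item {\bf Regime I.}---If $n$ is fixed and $\nu\to\infty$, then
\begin{equation}\label{regI}
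R^{(1)}_{n,m}(w)\simeq\frac{\Gamma(n,r^2/4\nu)}{4\pi\nu\,\Gamma(n)},\qquad r\le C\sqrt\nu,
\end{equation}
where $\Gamma(n,x)=\int_x^\infty t^{n-1}e^{-t}dt$.
\item {\bf Regime II.}---If $\nu$ is fixed and $n\to\infty$, then
\begin{equation}\label{regII}
R^{(1)}_{n,m}(w)\simeq\frac{I_\nu(r)K_\nu(r)}{4\pi}\,\erfc\Big(\frac{r-2n}{2\sqrt n}\Big),\qquad r\le2n+C\sqrt n .
\end{equation}
\item {\bf Regime III.}---If $\nu=qn$ with $q>0$ fixed and $n\to\infty$, then
\begin{equation}\label{regIII}
R^{(1)}_{n,m}(w)\simeq\frac1{8\pi\sqrt{r^2+n^2q^2}}\,\erfc\Big(\frac{r-2n\sqrt{q+1}}{\sqrt{2n(q+2)}}\Big),\qquad r\le2n\sqrt{q+1}+C\sqrt n .
\end{equation}
This is the complex-plane Mar\v{c}enko--Pastur law.
\end{itemize}
The ranges cover the origin, the bulk and the edge. A ratio statement over the whole plane would be false, since the exact density has an exponential tail and the limiting laws have Gaussian tails. The cutoff itself is approximated uniformly on all of $r>0$; see Eqs.~(\ref{cutI}) and (\ref{cutII}).

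Gamma variables were brought into the subject by Kostlan (1992). Their products describe the moduli of eigenvalues of matrix products (Akemann and Strahov 2013), which yields weak limits of the empirical measure (Jiang and Qi 2019). Equation (\ref{sandwich}) controls the density pointwise, and we have not found it in the literature. Its proof, in Section~\ref{sec-sandwich}, is a telescoping sum. Equation (\ref{product}) is of a known type (Amos 1974, Segura 2011), and sharper bounds are available (Segura and Suzuki 2026). A short proof is included in the Appendix.

\section{The spectral theory at $\beta=2$}

The matrix $\kappa W$ has the law that $W$ has for $a=a'=1$. We therefore work with $a=a'=1$ and restore $\kappa$ by rescaling.

\subsection{The probability measure in the matrix space}\label{sec-matrix}

Orthonormalise the rows of $X$, starting from the last one. This gives $X=TV$, where $VV^\dagger=\one_n$ and $T$ is upper triangular with diagonal entries $\sqrt{d_j}>0$. Given the rows below it, row $j$ has independent standard complex Gaussian coordinates in an orthonormal basis extending the last $n-j$ rows of $V$. Of these coordinates, $n-j$ are the entries $T_{jk}$, $k>j$. The squared moduli of the other $\nu+j$ add up to $d_j$. Hence all the $d_j$ and $T_{jk}$ are independent, and
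\begin{equation}\label{bartlett}
d_j\ \text{has the law of}\ \gamma_{\nu+j}.
\end{equation}
This is the decomposition of Bartlett (1933).

Given $X$, the columns of $W$ are independent centred complex Gaussian vectors with covariance $S=XX^\dagger=TT^\dagger$. So $W$ has the density
\begin{equation}\label{mixture}
f(W)=\pi^{-n^2}\,\E\Big[{\det}^{-n}S\;e^{-\tr W^\dagger S^{-1}W}\Big]
=\pi^{-n^2}\,\E\Big[e^{-\|T^{-1}W\|^2}\prod_{j=1}^nd_j^{-n}\Big],
\end{equation}
where the average is over $X$. The first expression also occurs in KS. Inserting the density of $S$ (Lemma 1 of the Appendix) and rescaling gives Eq.~(\ref{typeII}). Averaging first over $Y$ and then over the $m$ columns of $X$ gives
\begin{equation}
\E\,e^{-i\re\tr A^\dagger W}=\E\,e^{-\|A^\dagger X\|^2/4}={\det}^{-m}\big(\one_n+AA^\dagger/4\big),
\end{equation}
and Eq.~(\ref{typeI}) follows by Fourier inversion and rescaling. Only Eqs.~(\ref{bartlett}) and (\ref{mixture}) are used below.

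\subsection{Statistics of eigenvalues}

\subsubsection{The joint density}\label{sec-jpdf}

We use the textbook change of variables to Schur form (Mehta 2004; Hough, Krishnapur, Peres and Vir\'ag 2009, Section 6.3). It states the following. Suppose that a random complex $n\times n$ matrix has a Borel density $f$ with $f(UWU^\dagger)=f(W)$ for all $W$ and all unitary $U$. Then its eigenvalues, in random order, have the density
\begin{equation}\label{schur}
\rho(z_1,\dots,z_n)=\frac{\pi^{n(n-1)/2}}{n!\prod_{j=1}^n\Gamma(j)}\,|\Delta_n(z)|^2\int DN\,f(\boldsymbol z+N),
\end{equation}
where $\boldsymbol z=\operatorname{diag}(z_1,\dots,z_n)$ and $N$ runs over strictly upper triangular matrices. The function (\ref{mixture}) has this invariance, because $U^\dagger SU$ and $S$ have the same law.

The matrix $T^{-1}(\boldsymbol z+N)$ is upper triangular with diagonal entries $z_j/\sqrt{d_j}$. Take its entries above the diagonal as integration variables in place of $N$. This substitution is affine and triangular, and it scales each of the $n-j$ complex variables in row $j$ by $d_j^{-1/2}$. Therefore
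\begin{equation}
\int DN\,e^{-\|T^{-1}(\boldsymbol z+N)\|^2}=\prod_{j=1}^n(\pi d_j)^{n-j}\,e^{-|z_j|^2/d_j}.
\end{equation}
All integrands are nonnegative, so the integral over $N$ may be exchanged with the average in Eq.~(\ref{mixture}). By Eq.~(\ref{bartlett}) and independence,
\begin{equation}
\int DN\,f(\boldsymbol z+N)=\pi^{-n(n+1)/2}\prod_{j=1}^n\E\Big[d_j^{-j}e^{-|z_j|^2/d_j}\Big]
=\pi^{-n(n+1)/2}\prod_{j=1}^n\frac{\omega_\nu(|z_j|^2)}{\Gamma(j+\nu)} .
\end{equation}
In the last step, $d_j^{-j}$ turns the power $t^{\nu+j-1}$ in the gamma density into $t^{\nu-1}$, which is why all eigenvalues carry the same weight. Thus
\begin{equation}\label{jpdf1}
\rho(z_1,\dots,z_n)=\frac{|\Delta_n(z)|^2}{n!}\prod_{j=1}^n\frac{\omega_\nu(|z_j|^2)}{\pi\,\Gamma(j)\Gamma(j+\nu)} .
\end{equation}
With $z_j=\kappa w_j$ and Eq.~(\ref{omega}), this is Eq.~(\ref{jpdf}).

\subsubsection{The determinantal structure}\label{sec-corr}

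Integrating first over $s$ in Eq.~(\ref{omega}) gives $\int_0^\infty s^k\omega_\nu(s)\,ds=k!\,(k+\nu)!$. By rotational symmetry, the functions
\begin{equation}
\phi_k(z)=z^k\Big(\frac{\omega_\nu(|z|^2)}{\pi\,k!\,(k+\nu)!}\Big)^{1/2}
\end{equation}
are then orthonormal on $\mathbb C$. Equation (\ref{jpdf1}) reads $\rho=|\det[\phi_{k-1}(z_j)]|^2/n!$. Dyson's integration theorem (Mehta 2004) states that any density of this form, with orthonormal $\phi_k$, has the correlation functions $\det[\sum_{k<n}\phi_k(z_i)\overline{\phi_k(z_j)}]_{i,j=1}^p$. Substituting $z=w/2$, with the area factor $1/4$, proves Eq.~(\ref{kernel}).

\subsection{The mean density at finite and at large $n$ and $\nu$}

\subsubsection{A two-sided bound for all $n$ and $\nu$}\label{sec-sandwich}

Fix $\nu$ and $s=r^2/4>0$, and abbreviate $\omega_b=\omega_b(s)$. Put
\begin{equation}\label{hk}
h_k=\frac{s^k\,\omega_\nu}{k!\,(k+\nu)!},\qquad Z=\sum_{k\ge0}h_k=2I_\nu(r)K_\nu(r),\qquad u=\frac{\omega_{\nu+1}}{\omega_\nu}.
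\end{equation}
Let $B$ be a random variable with $\Prob(B=k)=h_k/Z$; its law is known as the Bessel distribution (Yuan and Kalbfleisch 2000). Equation (\ref{kernel}) gives $4\pi R^{(1)}_{n,m}=\sum_{k<n}h_k$, that is,
\begin{equation}
\Theta_{n,m}(r)=\Prob(B<n).
\end{equation}
We compare this with $G_{i,j}=\Prob(\gamma_i\gamma'_j>s)$, which is symmetric in $i,j$ and vanishes for $i=0$.

\medskip\noindent
Step 1.---For $i\ge0$ and $y>0$, integration by parts gives $\Prob(\gamma_{i+1}>y)-\Prob(\gamma_i>y)=e^{-y}y^i/i!$. Set $y=s/\gamma'_j$ and average:
\begin{equation}\label{increment}
G_{i+1,j}-G_{i,j}=\frac{s^i\,\omega_{j-i}}{i!\,(j-1)!},\qquad j\ge1 .
\end{equation}
It follows that
\begin{equation}\label{steps}
G_{k+1,k+\nu+1}-G_{k,k+\nu+1}=u\,h_k,\qquad G_{k,k+\nu+1}-G_{k,k+\nu}=k\,h_k .
\end{equation}
The first equality is the case $(i,j)=(k,k+\nu+1)$. The second is trivial for $k=0$. For $k\ge1$ it is the case $(i,j)=(k+\nu,k)$, by the symmetry of $G$ and the identity $s^\nu\omega_{-\nu}=\omega_\nu$ (substitute $t\mapsto s/t$).

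\medskip\noindent
Step 2.---Add up the increments (\ref{steps}) along the staircase
\[
(0,\nu)\to(0,\nu+1)\to(1,\nu+1)\to\dots\to(n,m)\to(n,m+1).
\]
Since $(k+1)h_{k+1}=s\,h_k/(k+\nu+1)$, the sums up to the last two vertices are
\begin{equation}\label{telescope}
G_{n,m}=\sum_{k<n}(u+k)\,h_k,\qquad G_{n,m+1}=\sum_{k<n}\Big(u+\frac s{k+\nu+1}\Big)h_k .
\end{equation}

\medskip\noindent
Step 3.---As $n\to\infty$ with $\nu$ and $s$ fixed, both left-hand sides tend to $1$. Hence
\begin{equation}\label{means}
\E[u+B]=\E\Big[u+\frac s{B+\nu+1}\Big]=\frac1Z .
\end{equation}
Conditioning on $B<n$ lowers the mean of an increasing function of $B$ and raises the mean of a decreasing one. So Eq.~(\ref{telescope}) yields
\begin{equation}
\frac{G_{n,m}}{\Prob(B<n)}=Z\,\E[u+B\mid B<n]\le1\le Z\,\E\Big[u+\frac s{B+\nu+1}\,\Big|\,B<n\Big]=\frac{G_{n,m+1}}{\Prob(B<n)} .
\end{equation}
This is Eq.~(\ref{sandwich}). Equation (\ref{product}) is deduced from Eq.~(\ref{means}) in Lemma 2 of the Appendix. $\;\blacksquare$

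\medskip\noindent
{\it Remark.}---Differentiating the first identity in Eq.~(\ref{telescope}) with respect to $s$ gives back the inhomogeneous Bessel equation from which KS start their edge analysis. The integrated form allows the limits to be taken by elementary probability.

\medskip
In what follows, $\ell$ stands for either $m$ or $m+1$. We use the fact that distribution functions converging to a continuous distribution function converge uniformly (P\'olya's theorem).

\subsubsection{Fixed $n$ and large $\nu$ (Regime I)}

By the law of large numbers, $\gamma_n\gamma'_\ell/\nu$ converges in law to $\gamma_n$. Both bounds in Eq.~(\ref{sandwich}) thus have the same limit, and
\begin{equation}\label{cutI}
\sup_{r>0}\Big|\Theta_{n,m}(r)-\frac{\Gamma(n,r^2/4\nu)}{\Gamma(n)}\Big|\longrightarrow0 .
\end{equation}
For $r\le C\sqrt\nu$, the limiting profile is bounded away from zero, and Eq.~(\ref{product}) gives $2I_\nu(r)K_\nu(r)\simeq1/\nu$. Inserting this into Eq.~(\ref{cutoff}) proves Eq.~(\ref{regI}).

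\subsubsection{Large $n$ (Regimes II and III)}

In both regimes $\ell=n(q+1)+O(1)$, with $q=0$ in Regime II. Write
\[
\sqrt{\gamma_n}=\sqrt n+\alpha/2,\qquad \sqrt{\gamma'_\ell}=\sqrt\ell+\alpha'/2 .
\]
Since $\gamma_n$ is a sum of $n$ independent unit exponentials, the central limit theorem shows that
\[
\alpha=\frac{\gamma_n-n}{\sqrt n}\cdot\frac2{1+\sqrt{\gamma_n/n}}
\]
is asymptotically standard normal. The same holds for $\alpha'$, which is independent of $\alpha$. Now
\begin{equation}
2\sqrt{\gamma_n\gamma'_\ell}=2\sqrt{n\ell}+\sqrt\ell\,\alpha+\sqrt n\,\alpha'+\alpha\alpha'/2,\qquad 2\sqrt{n\ell}=2n\sqrt{q+1}+O(1).
\end{equation}
Hence $\big(2\sqrt{\gamma_n\gamma'_\ell}-2n\sqrt{q+1}\big)/\sqrt n$ converges in law to a centred normal variable of variance $q+2$. By Eq.~(\ref{sandwich}),
\begin{equation}\label{cutII}
\sup_{r>0}\Big|\Theta_{n,m}(r)-\frac12\erfc\Big(\frac{r-2n\sqrt{q+1}}{\sqrt{2n(q+2)}}\Big)\Big|\longrightarrow0 .
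\end{equation}
For $r\le2n\sqrt{q+1}+C\sqrt n$, the error function term is bounded away from zero, so the ratio of the two terms also tends to $1$ uniformly.

For $q=0$, this and Eq.~(\ref{cutoff}) give Eq.~(\ref{regII}). For $q>0$, Eq.~(\ref{product}) shows in addition that $2I_\nu(r)K_\nu(r)\simeq(r^2+\nu^2)^{-1/2}$ on all of $r>0$, and Eq.~(\ref{regIII}) follows. $\;\blacksquare$

\medskip\noindent
{\it Remark.}---The special cases listed by KS are immediate. In Regime II the density at fixed $w$ tends to $I_\nu(r)K_\nu(r)/2\pi=Z/4\pi$. As $r\to0$ we have $Z\sim h_0=\omega_\nu/\nu!$, so this limit tends to $1/(4\pi\nu)$ for $\nu\ge1$. For $\nu=0$ it behaves as $K_0(r)/2\pi\sim(2\pi)^{-1}\log(1/r)$. As $r\to\infty$, Eq.~(\ref{product}) gives $Z\sim1/r$. The density is thus asymptotic to $1/(4\pi r)$ when $r\to\infty$ and $(2n-r)/\sqrt n\to\infty$, and to $(8\pi r)^{-1}\erfc\big((r-2n)/2\sqrt n\big)$ when $r-2n=O(\sqrt n)$. In Regime III it is asymptotic to $(4\pi)^{-1}(r^2+\nu^2)^{-1/2}$ when $(2n\sqrt{q+1}-r)/\sqrt n\to\infty$.

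\section{Conclusions}

The spectral theory of complex non-Hermitean Wishart matrices has been reduced to two short computations. The first is a Gaussian integral over the strictly triangular part of the Schur form, which gives the joint density [Eq.~(\ref{jpdf})]. The second is a telescoping sum, which bounds the cutoff of the mean density at every matrix size [Eq.~(\ref{sandwich})]. The limiting laws [Eqs.~(\ref{regI})--(\ref{regIII})] then describe a single random variable, $2\sqrt{\gamma_n\gamma'_m}$. In particular, the position $2n\sqrt{q+1}$ and the width $\sqrt{n(q+2)}$ of the spectral edge are its asymptotic centre and standard deviation.

\appendix
\section{Two auxiliary lemmas}

The first lemma is classical (Goodman 1963) and is needed only for Eq.~(\ref{typeII}).

\medskip\noindent
{\bf Lemma 1.} For $a=1$, the matrix $S=XX^\dagger$ has the density
\begin{equation}
\frac{{\det}^\nu S\;e^{-\tr S}}{\pi^{n(n-1)/2}\prod_{k=1}^n\Gamma(k+\nu)}
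\end{equation}
on positive definite Hermitean matrices.

\medskip\noindent
{\it Proof.}---By Section~\ref{sec-matrix}, the variables $d_k$ and $T_{jk}$, $j<k$, have the joint density
\[
\pi^{-n(n-1)/2}\,e^{-\tr S}\prod_{k=1}^n\frac{d_k^{\nu+k-1}}{\Gamma(k+\nu)} .
\]
They parametrise the positive definite matrices bijectively through
\[
S_{kk}=d_k+\sum_{l>k}|T_{kl}|^2,\qquad S_{jk}=\sqrt{d_k}\,T_{jk}+\sum_{l>k}T_{jl}\overline{T_{kl}}\quad(j<k).
\]
Order the variables by columns from right to left, with the diagonal entry first in each column. The Jacobian matrix is then triangular, with determinant $\prod_kd_k^{k-1}$. Divide by it and use $\det S=\prod_kd_k$. $\;\blacksquare$

\medskip\noindent
{\bf Lemma 2.} In the notation of Eq.~(\ref{hk}), $\big|Z^{-1}-\sqrt{4s+\nu^2}\big|\le1$.

\medskip\noindent
{\it Proof.}---By Eq.~(\ref{means}), $Z^{-1}=u+v$, where $v=\E B=\E[s/(B+\nu+1)]$. Put $g(t)=t-s/t$ for $t>0$.

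Integration by parts gives $\omega_{b+1}=b\,\omega_b+s\,\omega_{b-1}$, and the Cauchy--Schwarz inequality gives $\omega_b^2\le\omega_{b-1}\omega_{b+1}$. Taking $b=\nu$ and then $b=\nu+1$, we find $\nu+s/u\le u\le\nu+1+s/u$. That is,
\begin{equation}
\nu\le g(u)\le\nu+1 .
\end{equation}
Next, $k(k+\nu)h_k=s\,h_{k-1}$ implies $\E[B(B+\nu)]=s$. Jensen's inequality, applied to this and to $v=\E[s/(B+\nu+1)]$, gives $v(v+\nu)\le s\le v(v+\nu+1)$. That is,
\begin{equation}
-\nu-1\le g(v)\le-\nu .
\end{equation}
Finally, the numbers $t_\pm=\big(\sqrt{4s+\nu^2}\pm\nu\big)/2$ satisfy $g(t_\pm)=\pm\nu$. Since $g'\ge1$, we conclude that $0\le u-t_+\le1$ and $-1\le v-t_-\le0$. Adding these inequalities proves the lemma. $\;\blacksquare$

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
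\item Adhikari K, Reddy N K, Reddy T R and Saha K 2016 Determinantal point processes in the plane from products of random matrices {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52} 16--46
\item Akemann G and Burda Z 2012 Universal microscopic correlation functions for products of independent Ginibre matrices {\it J. Phys. A: Math. Theor.} {\bf 45} 465201
\item Akemann G, Byun S-S and Kang N-G 2021 A non-Hermitian generalisation of the Marchenko--Pastur distribution: from the circular law to multi-criticality {\it Ann. Henri Poincar\'e} {\bf 22} 1035--1068
\item Akemann G and Strahov E 2013 Hole probabilities and overcrowding estimates for products of complex Gaussian matrices {\it J. Stat. Phys.} {\bf 151} 987--1003
\item Amos D E 1974 Computation of modified Bessel functions and their ratios {\it Math. Comp.} {\bf 28} 239--251
\item Bartlett M S 1933 On the theory of statistical regression {\it Proc. Roy. Soc. Edinburgh} {\bf 53} 260--283
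\item Byun S-S and Noda K 2024 Scaling limits of complex and symplectic non-Hermitian Wishart ensembles \texttt{arXiv:2402.18257}
\item Goodman N R 1963 Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction) {\it Ann. Math. Statist.} {\bf 34} 152--177
\item Hough J B, Krishnapur M, Peres Y and Vir\'ag B 2009 {\it Zeros of Gaussian Analytic Functions and Determinantal Point Processes} (Providence: American Mathematical Society)
\item Ipsen J R and Kieburg M 2014 Weak commutation relations and eigenvalue statistics for products of rectangular random matrices {\it Phys. Rev.} E {\bf 89} 032106
\item Jiang T and Qi Y 2019 Empirical distributions of eigenvalues of product ensembles {\it J. Theoret. Probab.} {\bf 32} 353--394
\item Kanzieper E and Singh N 2010 Non-Hermitean Wishart random matrices (I) {\it J. Math. Phys.} {\bf 51} 103510
\item Kieburg M and K\"osters H 2016 Exact relation between singular value and eigenvalue statistics {\it Random Matrices Theory Appl.} {\bf 5} 1650015
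\item Kostlan E 1992 On the spectra of Gaussian matrices {\it Linear Algebra Appl.} {\bf 162--164} 385--388
\item Liu D-Z and Wang Y 2016 Universality for products of random matrices I: Ginibre and truncated unitary cases {\it Int. Math. Res. Not.} {\bf 2016} 3473--3524
\item Mehta M L 2004 {\it Random Matrices} 3rd edn (Amsterdam: Elsevier)
\item Olver F W J, Lozier D W, Boisvert R F and Clark C W 2010 {\it NIST Handbook of Mathematical Functions} (Cambridge: Cambridge University Press)
\item Osborn J C 2004 Universal results from an alternate random-matrix model for QCD with a baryon chemical potential {\it Phys. Rev. Lett.} {\bf 93} 222001
\item Segura J 2011 Bounds for ratios of modified Bessel functions and associated Tur\'an-type inequalities {\it J. Math. Anal. Appl.} {\bf 374} 516--528
\item Segura J and Suzuki S 2026 Sharp two-sided bounds for the product of modified Bessel functions and for its logarithmic derivative \texttt{arXiv:2610.07933}
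\item Yuan L and Kalbfleisch J D 2000 On the Bessel distribution and related problems {\it Ann. Inst. Statist. Math.} {\bf 52} 438--447
\end{list}

\end{document}
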